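\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{An isoperimetric inequality for random polygons \\ inscribed in a closed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small Choose $n\ge 3$ points independently and uniformly on a closed planar curve of given length. We prove that the expected area of their convex hull is largest for the circle and for no other curve. The curve need not be convex, smooth or simple; the result was known for triangles inscribed in convex curves. Among convex curves the circle remains optimal for every shift-invariant way of choosing the points and for every nondecreasing concave function of the area.}
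\end{quote}

\section{Introduction}

Several extremal properties of the disc can already be seen in a random sample of fixed finite size. The oldest example is Blaschke's solution of Sylvester's problem \cite{Bl}: among convex domains of given area, ellipses minimize the mean area of a random triangle. Groemer \cite{Gr} extended this to any number of points and any dimension, and there is now a theory of randomized isoperimetric inequalities, surveyed in \cite{PP}. In these results the points are taken from the interior of a body whose volume is fixed.

In its traditional form the isoperimetric problem fixes the length of a curve. The corresponding random question is the following. \emph{Which closed curve of length $L$ maximizes the expected area of the convex hull of $n$ points chosen at random on it?} In the limit $n\to\infty$ the answer is the circle. This says little about a fixed $n$, because a non-circular curve may lose a smaller part of its area to the sampling.

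Two related results are known. For two points, with distance in place of area, the circle is optimal by a theorem of L\"uk\H{o} \cite{Lu}; see also \cite{ACFGH, EHL}. For three points on a \emph{convex} curve it is optimal by a theorem of Tokmachev \cite{To}, which is the closest earlier work. As far as we know, the question has remained open for every $n\ge4$, and for non-convex curves also for $n=3$.

We answer it for all $n$ and all rectifiable closed curves. The difficulty with a general curve is that the hull need not use all the chosen points, and need not pass through them in the order in which the curve does. We therefore bound its area by a quadratic form in the chords joining successive points, chosen so that the bound is exact for every sample from the circle. The form may have a negative coefficient, but this disappears on averaging, and the problem reduces to one about mean squares of chords.

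The results are stated in Sec.~\ref{main}. The reduction is carried out in Sec.~\ref{reduction}, the inequalities for mean values are collected in Sec.~\ref{means}, and the proofs are completed in Sec.~\ref{proofs}. The last section shows where the results stop being true and discusses curves in space.

\section{Formulation and the main results} \label{main}

By scaling we may take $L=2\pi$. Put $\T=\R/2\pi\mathbb{Z}$, and write $\langle f\rangle$ for the mean of a function of $t\in\T$. A \emph{loop} is a Lipschitz map $\Gamma:\T\to\R^2$ with $|\dot\Gamma|=1$ almost everywhere. It may cross or retrace itself. By $\CC$ we denote a unit circle traversed once. We measure the deviation of a loop from a circle by
$$
\delta(\Gamma):=\min_{p,q\in\R^2}\big\langle |\dot\Gamma(t)-p\cos t-q\sin t|^2\big\rangle .
$$
The identity $|p\cos t+q\sin t|\equiv1$ forces $p,q$ to be orthonormal, so $\delta(\Gamma)=0$ only for $\Gamma=\CC$.

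For a finite set $Y\subset\T$ let
$$
A_\Gamma(Y):=|\conv\Gamma(Y)|,
$$
where the bars denote area. With $T_1,\dots,T_n$ independent and uniformly distributed on $\T$, the quantity of interest is
$$
A_n(\Gamma):=\E\,A_\Gamma(\{T_1,\dots,T_n\}).
$$
We shall need the weight
\begin{equation}\label{weight}
w_n(u):=\frac{n(n-1)}{(2\pi)^{n-1}}\left[(2\pi-u)^{n-2}-u^{n-2}\right],
\end{equation}
which is positive on $(0,\pi)$ for $n\ge3$.

\begin{theorem}\label{mainthm}
For every loop $\Gamma$ and every $n\ge3$,
\begin{equation}\label{mainineq}
A_n(\Gamma)\le A_n(\CC)-\kappa_n\,\delta(\Gamma),
\end{equation}
where
$$
A_n(\CC)=\frac12\int_0^\pi w_n(u)\sin u\,\D u,\qquad
\kappa_n=\frac49\int_0^\pi w_n(u)\sin u\,\sin^2\frac u2\,\D u>0 .
$$
In particular, the circle is the only maximizer of $A_n$.
\end{theorem}

For instance, $A_3(\CC)=3/(2\pi)$ and $A_4(\CC)=3/\pi$. Letting $n\to\infty$ and restoring the length, we recover the isoperimetric inequality in the form $|\conv\Gamma|\le L^2/(4\pi)$.

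More can be said when the loop is \emph{convex}. By this we mean that, after a reflection if necessary, $\dot\Gamma=(\cos\theta,\sin\theta)$ with $\theta:\R\to\R$ nondecreasing and $\theta(t+2\pi)=\theta(t)+2\pi$.

\begin{theorem}\label{convexthm}
Let $\Gamma$ be a convex loop.

\smallskip\noindent
(a) For every finite $Y\subset\T$ with at least three points,
$$
\big\langle A_\Gamma(Y+t)\big\rangle\le A_\CC(Y),
$$
with equality only for the circle.

\smallskip\noindent
(b) Let $X$ be a random finite subset of $\T$ whose law is invariant under shifts, and let $\varphi:[0,\infty)\to[-\infty,\infty)$ be nondecreasing and concave. Then
$$
\E\,\varphi(A_\Gamma(X))\le\E\,\varphi(A_\CC(X)).
$$

\noindent
(c) For every $n\ge3$ we have $A_n(\Gamma)\le\left(1-\frac12\delta(\Gamma)\right)A_n(\CC)$.
\end{theorem}

Part (b) covers independent samples, Poisson samples and circular ensembles of random matrix eigenvalues, among others. It also covers the logarithm of the area and, with the inequality reversed, its negative powers. Part (c) gives a remainder that does not deteriorate as $n$ grows.

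\section{Reduction to chords} \label{reduction}

We start from a form of the classical Neuberg--Pedoe inequality \cite{Pe}, and include its short proof.

\begin{lemma}\label{triangle}
Let a possibly degenerate triangle have side lengths $x,y,z$ and area $S$. If $a,b>0$ and $a+b<2\pi$, then
\begin{equation}\label{pedoe}
4S\le x^2\cot\frac a2+y^2\cot\frac b2-z^2\cot\frac{a+b}2 .
\end{equation}
\end{lemma}
{\sl Proof:} Put $\alpha=a/2$ and $\beta=b/2$, and choose $\omega\in[0,\pi]$ such that $z^2=x^2+y^2+2xy\cos\omega$ and $2S=xy\sin\omega$. The right-hand side of (\ref{pedoe}) minus the left-hand side, multiplied by $\sin(\alpha+\beta)>0$, equals
$$
x^2\,\frac{\sin\beta}{\sin\alpha}+y^2\,\frac{\sin\alpha}{\sin\beta}-2xy\cos(\omega-\alpha-\beta).
$$
This is nonnegative because the first two terms add up to at least $2xy$. \QED \vspace{.5em}

The next lemma lets us dismantle a convex hull along an arbitrary cyclic order of the points. It rests on the well-known fact that a smallest triangle on the vertices of a convex polygon has consecutive vertices.

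\begin{lemma}\label{ear}
Let $y_1,\dots,y_n\in\R^2$, $n\ge3$, with indices taken modulo $n$. There is an index $i$ such that
\begin{equation}\label{earineq}
|\conv\{y_1,\dots,y_n\}|\le|\conv\{y_j:j\ne i\}|+|\conv\{y_{i-1},y_i,y_{i+1}\}| .
\end{equation}
\end{lemma}
{\sl Proof:} If some $y_i$ lies in the convex hull of the other points, this $i$ will do. Otherwise the points are the distinct vertices of a convex $n$-gon $P$, and no three of them are collinear. Call two of them \emph{adjacent} if they span a side of $P$; this need not be related to their indices.

Among all triangles formed by three vertices of $P$ choose one of least area, say $pqr$. We claim that $r$ is adjacent to $p$ or to $q$. Suppose not, and consider the boundary arc of $P$ that runs from $p$ through $r$ to $q$. Let $r'$ and $r''$ be the vertices on this arc adjacent to $p$ and to $q$, respectively. Then $p,r',r,r'',q$ are distinct and occur in this order, so the segments $pr$ and $r'r''$ cross at a point $z$ interior to both. If $h$ denotes the distance from the line $pq$, we get
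$$
\min\{h(r'),h(r'')\}\le h(z)<h(r).
$$
Hence $pqr'$ or $pqr''$ has smaller area than $pqr$, a contradiction.

By symmetry each of $p,q,r$ is adjacent to at least one of the other two. Therefore one of them, call it $y_i$, is adjacent to both. Deleting $y_i$ reduces the area of the hull by exactly the area of $pqr$. By minimality this is at most the area of the triangle $y_{i-1}y_iy_{i+1}$. \QED \vspace{.5em}

\begin{proposition}\label{polygon}
Let $n\ge2$, let $y_1,\dots,y_n\in\R^2$ be arbitrary, and let $a_1,\dots,a_n$ be positive numbers with sum $2\pi$. Then
\begin{equation}\label{cot}
|\conv\{y_1,\dots,y_n\}|\le\frac14\sum_{i=1}^n|y_{i+1}-y_i|^2\cot\frac{a_i}2 .
\end{equation}
Equality holds if the points follow one another on a unit circle and $a_i$ is the length of the arc from $y_i$ to $y_{i+1}$.
\end{proposition}
{\sl Proof:} For $n=2$ both sides vanish. For $n\ge3$ take $i$ from Lemma~\ref{ear}, delete $y_i$, and assign the number $a_{i-1}+a_i<2\pi$ to the new side $y_{i-1}y_{i+1}$. Let $S$ be the area of the triangle $y_{i-1}y_iy_{i+1}$. By Lemma~\ref{ear} the left-hand side of (\ref{cot}) decreases by at most $S$, and by Lemma~\ref{triangle} the right-hand side decreases by at least $S$. The inequality follows by induction.

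On the unit circle $|y_{i+1}-y_i|=2\sin(a_i/2)$, so the right-hand side is $\frac12\sum_i\sin a_i$. By the shoelace formula this is the area of the inscribed polygon, also when one of the arcs is longer than $\pi$. \QED

\begin{remark}
{\rm For a convex polygon with its vertices listed in order, (\ref{cot}) is a known polygonal version of the Neuberg--Pedoe inequality. The general case can also be reduced to it by rearranging the sides into a convex polygon, as in \cite{Pa}.}
\end{remark}

\section{Inequalities for mean values} \label{means}

To average (\ref{cot}) we group the chords according to the length of the arc that they span, as in \cite{Lu, ACFGH, Ex, EHL}. Put
$$
c_\Gamma(u):=\big\langle|\Gamma(t+u)-\Gamma(t)|^2\big\rangle ,
$$
and note that $c_\Gamma(2\pi-u)=c_\Gamma(u)$. The inequality $c_\Gamma(u)\le c_\CC(u)=4\sin^2(u/2)$ is due to L\"uk\H{o}. We repeat its Fourier proof from \cite{ACFGH, EHL}, keeping a remainder.

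\begin{proposition}\label{chord}
For every loop and every $u$,
$$
c_\Gamma(u)\le4\sin^2\frac u2\left(1-\frac89\,\delta(\Gamma)\sin^2\frac u2\right).
$$
\end{proposition}
{\sl Proof:} Identify $\R^2$ with $\mathbb{C}$ and write $\Gamma(t)=\sum_k\gamma_k\mathrm{e}^{ikt}$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_kk^2|\gamma_k|^2=1,\qquad
\sum_{|k|\ge2}k^2|\gamma_k|^2=\delta(\Gamma),
\end{equation}
and $c_\Gamma(u)=4\sum_k|\gamma_k|^2\sin^2(ku/2)$. It is therefore enough to show that
\begin{equation}\label{sine}
\sin^2kx\le k^2\sin^2x\left(1-\frac89\sin^2x\right),\qquad k\ge2 .
\end{equation}
We use the bound $|\sin jx|\le j|\sin x|$ for positive integers $j$. For even $k$ it yields
$$
|\sin kx|\le\frac k2|\sin2x|=k|\sin x\cos x|,
$$
which implies (\ref{sine}). For odd $k\ge3$ the even case gives
\begin{align*}
|\sin kx|&\le|\sin(k-1)x|\,|\cos x|+|\sin x| \\
&\le\left((k-1)\cos^2x+1\right)|\sin x|\le k|\sin x|\left(1-\frac23\sin^2x\right).
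\end{align*}
It remains to note that $(1-\frac23s)^2\le1-\frac89s$ for $s\in[0,1]$. \QED \vspace{.5em}

For convex loops we also need an inequality for pairs of tangents. Write $v\wedge v'=\det(v,v')$ and put
$$
g_\Gamma(u):=\big\langle\dot\Gamma(t)\wedge\dot\Gamma(t+u)\big\rangle
=\big\langle\sin(\theta(t+u)-\theta(t))\big\rangle .
$$
The increments of $\theta$ may exceed $\pi$, so Jensen's inequality does not apply to the last expression directly. We first combine consecutive increments, a device familiar from work on the Heinz inequality \cite{Ha}.

\begin{proposition}\label{tangent}
If $\Gamma$ is convex and $0\le u\le\pi$, then $g_\Gamma(u)\le\sin u$. If $u/\pi$ is irrational, equality holds only for the circle.
\end{proposition}
{\sl Proof:} Let $\alpha(t)=\theta(t+u)-\theta(t)$ and
$$
m(t)=\frac{\alpha(t)+\alpha(t+u)}2=\frac{\theta(t+2u)-\theta(t)}2 .
$$
Since $\theta$ is nondecreasing and $2u\le2\pi$, we have $0\le m\le\pi$. Since $\theta(t)-t$ is $2\pi$-periodic, $\langle m\rangle=u$. Thus
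\begin{align*}
g_\Gamma(u)&=\frac12\big\langle\sin\alpha(t)+\sin\alpha(t+u)\big\rangle \\
&=\Big\langle\sin m(t)\,\cos\frac{\alpha(t+u)-\alpha(t)}2\Big\rangle
\le\langle\sin m\rangle\le\sin u ,
\end{align*}
because the sine is nonnegative and concave on $[0,\pi]$. The concavity is strict, so equality requires $m=u$ almost everywhere. Then $\theta(t)-t$ has the additional period $2u$. For irrational $u/\pi$ all its Fourier coefficients of nonzero index must vanish, so it is constant and $\Gamma$ is a circle. \QED

\section{Proof of the theorems} \label{proofs}

{\sl Proof of Theorem~\ref{mainthm}:} Almost surely the points $T_1,\dots,T_n$ are distinct. Let $a_j\in(0,2\pi)$ be the distance from $T_j$ to the next of them in the positive direction. Given $T_j$, the event $a_j>u$ means that the other $n-1$ points avoid an arc of length $u$, which has probability $(1-u/2\pi)^{n-1}$. Hence $a_j$ is independent of $T_j$ and has the density
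$$
\rho_n(u)=\frac{(n-1)(2\pi-u)^{n-2}}{(2\pi)^{n-1}},\qquad 0<u<2\pi .
$$
We apply Proposition~\ref{polygon} to the points $\Gamma(T_j)$, listed in the cyclic order of their parameters, and obtain
$$
A_\Gamma(\{T_1,\dots,T_n\})\le\frac14\sum_{j=1}^n|\Gamma(T_j+a_j)-\Gamma(T_j)|^2\cot\frac{a_j}2 .
$$
The summands are bounded, because the $j$-th chord has length at most $\min\{a_j,2\pi-a_j\}$. Taking expectations gives
$$
A_n(\Gamma)\le\frac n4\int_0^{2\pi}\rho_n(u)\,c_\Gamma(u)\cot\frac u2\,\D u .
$$
The cotangent is negative on $(\pi,2\pi)$, so an upper bound for $c_\Gamma$ cannot yet be used. However, the substitution $u\mapsto2\pi-u$ preserves $c_\Gamma$ and reverses the sign of the cotangent. Moreover, $n[\rho_n(u)-\rho_n(2\pi-u)]$ is the positive weight (\ref{weight}). Therefore
\begin{equation}\label{folded}
A_n(\Gamma)\le\frac14\int_0^\pi w_n(u)\,c_\Gamma(u)\cot\frac u2\,\D u .
\end{equation}
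For the circle every step is an equality, which gives the stated value of $A_n(\CC)$. For a general loop we insert Proposition~\ref{chord} into (\ref{folded}) and find
$$
A_n(\Gamma)\le\frac12\int_0^\pi w_n(u)\sin u\left(1-\frac89\,\delta(\Gamma)\sin^2\frac u2\right)\D u ,
$$
which is (\ref{mainineq}). \QED \vspace{.8em}

\noindent{\sl Proof of Theorem~\ref{convexthm}:} (a) Represent $Y$ by $t_1<\dots<t_n<t_{n+1}=t_1+2\pi$ and put $a_i=t_{i+1}-t_i$. Suppose first that all $a_i\le\pi$. Then the cotangents in (\ref{cot}) are nonnegative, and at least one is positive because $n\ge3$. Propositions~\ref{polygon} and \ref{chord} give
$$
\big\langle A_\Gamma(Y+t)\big\rangle\le\frac14\sum_{i=1}^nc_\Gamma(a_i)\cot\frac{a_i}2\le\frac12\sum_{i=1}^n\sin a_i=A_\CC(Y),
$$
and the second inequality is strict unless $\delta(\Gamma)=0$.

Otherwise we may assume that $a_n>\pi$, so that $t_n-t_1<\pi$. Since $\Gamma$ is convex, the points $y_i=\Gamma(t_i+t)$ go once around their convex hull in the positive direction. With $e_i=y_{i+1}-y_i$ the shoelace formula reads
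\begin{equation}\label{shoelace}
A_\Gamma(Y+t)=\frac12\sum_{i=1}^ny_i\wedge y_{i+1}=\frac12\sum_{1\le i<j\le n-1}e_i\wedge e_j .
\end{equation}
Writing $e_i=\int_{t_i}^{t_{i+1}}\dot\Gamma(s+t)\,\D s$ and averaging over $t$, we get
$$
\big\langle A_\Gamma(Y+t)\big\rangle=\frac12\sum_{1\le i<j\le n-1}\int_{t_i}^{t_{i+1}}\!\int_{t_j}^{t_{j+1}}g_\Gamma(s'-s)\,\D s'\,\D s .
$$
In all these integrals $0\le s'-s<\pi$. Proposition~\ref{tangent} shows that the integrand is at most $g_\CC(s'-s)=\sin(s'-s)$, with strict inequality almost everywhere unless $\Gamma$ is a circle.

(b) Adding an independent uniform shift to $X$ does not change its law. By Jensen's inequality and part (a),
$$
\E\,\varphi(A_\Gamma(X))=\E\,\big\langle\varphi(A_\Gamma(X+t))\big\rangle
\le\E\,\varphi\big(\langle A_\Gamma(X+t)\rangle\big)\le\E\,\varphi(A_\CC(X)).
$$
Here samples with fewer than three points have zero area on both curves. All the integrands are bounded above, so the expectations are defined.

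(c) In the notation of (\ref{parseval}) we have $\langle\Gamma(t)\wedge\Gamma(t+u)\rangle=\sum_k|\gamma_k|^2\sin ku$, which changes sign under $u\mapsto2\pi-u$. We average the first sum in (\ref{shoelace}) as in the proof of Theorem~\ref{mainthm} and use $|\sin ku|\le|k|\sin u$ on $(0,\pi)$. This gives
$$
A_n(\Gamma)=\frac12\int_0^\pi w_n(u)\sum_k|\gamma_k|^2\sin ku\,\D u\le A_n(\CC)\sum_k|k|\,|\gamma_k|^2 .
$$
Since $|k|\le\frac12k^2$ for $|k|\ge2$, the last sum is at most $1-\frac12\delta(\Gamma)$ by (\ref{parseval}). \QED

\begin{remark}
{\rm The first case of part (a) did not use convexity. Hence (a) and (b) hold for all loops if the sample never leaves a gap longer than half of the curve, for instance if it is a randomly shifted set of equally spaced points.}
\end{remark}

\section{Extensions and conclusions} \label{concl}

Neither the convexity of $\Gamma$ nor the concavity of $\varphi$ can be dropped from Theorem~\ref{convexthm}(b).

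\begin{example}
{\rm Let $\Gamma$ be a circle of radius $\frac12$ traversed twice, and let $Y=\{0,a,2a\}$ with $a$ small. For every $t$,
\begin{align*}
A_\Gamma(Y+t)&=\tfrac18(2\sin2a-\sin4a)=a^3+O(a^5), \\
A_\CC(Y+t)&=\tfrac12(2\sin a-\sin2a)=\tfrac12a^3+O(a^5).
\end{align*}
A non-convex loop can thus beat the circle for a fixed pattern of gaps. Theorem~\ref{mainthm} holds only because different patterns compensate each other in (\ref{folded}).}
\end{example}

\begin{example}
{\rm Let $\Gamma$ be the regular $n$-gon of perimeter $2\pi$. It encloses the area $\frac{\pi^2}n\cot\frac\pi n$. This exceeds $\frac n2\sin\frac{2\pi}n$, the largest area of an $n$-gon inscribed in $\CC$. With positive probability the $n$ random points fall so close to the $n$ corners that their hull is larger than that of any sample from the circle. Hence the random area for the circle does not dominate in the usual stochastic order, and the circle does not maximize its sufficiently high moments.}
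\end{example}

Part of the argument survives for loops in $\R^d$. Join the points of $\Gamma(Y)$ in the cyclic order of $Y$ to form a closed polygon. Each triangulation of an abstract polygon by non-crossing diagonals then gives a polyhedral disc spanning it. Let $D_\Gamma(Y)$ be the largest area of these discs, counted with multiplicity. For a circle $D_\CC(Y)=A_\CC(Y)$.

\begin{proposition}\label{space}
For every loop in $\R^d$, $d\ge2$, and every $n\ge3$,
$$
\E\,D_\Gamma(\{T_1,\dots,T_n\})\le A_n(\CC)-\kappa_n\,\delta(\Gamma),
$$
where $\delta(\Gamma)$ is now defined with $p,q\in\R^d$. In particular, a random triangle inscribed in a closed curve of length $L$ in $\R^d$ has mean area at most $3L^2/(8\pi^3)$, with equality only for a planar circle.
\end{proposition}
{\sl Proof:} Every triangulation contains a triangle with three consecutive vertices. Using this in place of Lemma~\ref{ear} in the induction, we see that the right-hand side of (\ref{cot}) bounds the area of each disc. Proposition~\ref{chord} holds with Fourier coefficients $\gamma_k\in\mathbb{C}^d$, and the proof of Theorem~\ref{mainthm} applies without further change. \QED \vspace{.5em}

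For $d=3$ one may ask instead about the surface area of the convex hull of the sample, with a flat hull counted twice. Suppose that $n\le4$, or that $\Gamma$ has a one-to-one orthogonal projection onto a strictly convex plane curve. Then the boundary of a three-dimensional hull consists of two of the above discs. Its area is at most $2D_\Gamma$, and by continuity the same holds for a flat hull. In these cases Proposition~\ref{space} gives the sharp bound $2A_n(\CC)$ for the expected surface area.

For general space curves and $n\ge5$ a side of the polygon can pass through the interior of the hull, and we have not proved this bound. If it held for all $n$, the limit $n\to\infty$ would solve Zalgaller's problem \cite{Za} on the largest surface area of the convex hull of a closed space curve. That problem is not settled here.

\end{document}
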